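\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\scalp}[2]{\langle#1|#2\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Leb}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\sd}{\mathrm d}
\newcommand{\txi}{\widetilde\xi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Poisson statistics by monotonicity]{Poisson statistics in the hierarchical Anderson model by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

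\begin{abstract}
We give a short, self-contained proof of Kritchevski's theorem that the hierarchical Anderson model of spectral dimension $\sd<1$ has Poisson eigenvalue statistics. Cutting the model into independent blocks moves all eigenvalues in the same direction, so the error is controlled by the integrated density of states alone. The proof works unchanged for $\sd<2$. With one trace identity added, it gives Poisson statistics at almost every energy in every spectral dimension.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random discrete Schr\"odinger operator $H_\omega=H_0+V_\omega$ on $l^2(\X)$. The set $\X$ is countable and $H_0$ is nonrandom, bounded and self-adjoint. The operator $V_\omega$ multiplies by i.i.d.\ real random variables $\omega(x)$, whose density $\gamma$ satisfies
$$\Gamma=\norm{\gamma}_\infty<\infty.$$
Suppose that $H_\omega$ is approximated by matrices on finite sets $B_k\uparrow\X$, with eigenvalues $e_j^{\omega,k}$. Their typical spacing is of order $\abs{B_k}^{-1}$, and their arrangement near an energy $e$ is recorded by the point process
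\begin{equation}\label{xi}
\xi_k=\sum_{j=1}^{\abs{B_k}}\delta\bigl(\abs{B_k}(e_j^{\omega,k}-e)\bigr).
\end{equation}
One asks whether $\xi_k$ becomes Poisson as $k\to\infty$.

The first positive answers are due to Molchanov \cite{Mo}, for a model on the line, and to Minami \cite{Mi}, for the localized lattice Anderson model. Kritchevski \cite{K2} obtained one for the hierarchical Anderson model of spectral dimension $\sd<1$. He compares the resolvent with that of a block-diagonal operator at distance $\abs{B_k}^{-1}$ from the real axis. He then applies Grigelionis' limit theorem \cite{G}, recast in terms of Poisson integrals, together with Minami's determinant bound. The same scheme is used in \cite{L} for non-identically distributed potentials. It is also used in \cite{SW2} for a related matrix ensemble, with the counting estimates of \cite{CGK} in place of the determinant bound.

Von Soosten and Warzel \cite{SW1} went beyond $\sd<1$ by a renormalization group analysis. For binary hierarchies and densities $\gamma(t)=O(t^{-2})$, they prove Poisson statistics under a non-concentration hypothesis on the renormalized densities. They verify this hypothesis for $\sd<2$, for Gaussian potentials with $\sd<4$, and for potentials with a Cauchy component.

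Our proof keeps the division into blocks and rests on the following observation. The coupling between blocks is a positive operator, so the eigenvalue counting functions with and without it are ordered. The $L^1$ distance between two ordered random variables is the difference of their means. Consequently a single bound on the integrated density of states both decouples the blocks and identifies the intensity. No resolvent comparison near the real axis is needed, and an elementary inequality for the $M$th power of a complex number replaces the limit theory of point processes.

The ordering itself is the Dirichlet--Neumann bracketing of Kuttruf and M\"uller \cite{KM}, who used it for Lifshits tails. Our contribution is to use it on the scale of the eigenvalue spacing. We still need the estimates of Wegner and Minami, and we prove both, the second by the interlacing argument of Combes, Germinet and Klein \cite{CGK}. Sending the volume to infinity before the number of blocks is a device also found in \cite{AW}.

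Section 2 contains two general lemmas. Section 3 defines the model and proves the main result, Theorem \ref{main}. The appendix, on which the main proof does not depend, treats arbitrary spectral dimension.

\section{Probabilistic Preliminaries}

\subsection{Poisson approximation}
We write $\mu(f)=\int f\,d\mu$, and $\Leb$ stands for Lebesgue measure. We use the same strong notion of convergence as \cite{K2}.

\begin{defn}
Point processes $\xi_k$ on $\Real$ \emph{converge to a Poisson point process with intensity $\nu$} if, whenever $A_1,\dots,A_l$ are disjoint bounded Borel sets, the vector $(\xi_k(A_1),\dots,\xi_k(A_l))$ converges in law to a vector of independent Poisson variables with means $\nu(A_1),\dots,\nu(A_l)$.
\end{defn}

Taylor's formula gives
\begin{equation}\label{exp}
\abs{\ee^a-\ee^b}\le\abs{a-b},\qquad \abs{\ee^b-1-b}\le\tfrac12\abs b^2\qquad(\re a,\re b\le0).
\end{equation}
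The next lemma is a form of the classical passage from the binomial law to the Poisson law.

\begin{lem}\label{rare}
Let $\zeta=\zeta_1+\dots+\zeta_M$ be a sum of i.i.d.\ point processes on $\Real$. Let $f$ be a real Borel function vanishing outside an interval $J$, and put $h=\ee^{if}-1$. If $K=\zeta_1(J)$ satisfies $\Exp K\le q$ and $\Exp K(K-1)\le q^2$, then
$$\abs{\Exp\,\ee^{i\zeta(f)}-\ee^{\Exp\zeta(h)}}\le5Mq^2.$$
\end{lem}

\begin{proof}
Put $a=\Exp\,\ee^{i\zeta_1(f)}$ and $b=\Exp\zeta_1(h)$. The quantity $\ee^{i\zeta_1(f)}-1-\zeta_1(h)$ vanishes if $K\le1$. Otherwise its modulus is at most $2+2K\le3K(K-1)$. Thus $\abs{a-1-b}\le3q^2$. Since $\re b\le0$ and $\abs b\le2q$, \eqref{exp} gives $\abs{a-\ee^b}\le5q^2$. Both $a$ and $\ee^b$ lie in the closed unit disk, so $\abs{a^M-\ee^{Mb}}\le5Mq^2$. This is the assertion.
\end{proof}

\subsection{Counting eigenvalues}

\begin{lem}[Wegner \cite{W}, Minami \cite{Mi}]\label{count}
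Let $B\subset\X$ be finite, let $S$ be a nonrandom Hermitian matrix on $l^2(B)$, and let $K$ be the number of eigenvalues of $H=S+V_\omega$ in a Borel set $I$. Put $q=\Gamma\abs B\Leb(I)$. Then $\Exp K\le q$. If $I$ is an interval, then also $\Exp K(K-1)\le q^2$.
\end{lem}

\begin{proof}
Let $\sigma_x$ be the spectral measure of $H$ at the basis vector $\delta_x$, so that $K=\sum_x\sigma_x(I)$. Let $H^x$ be $H$ with row and column $x$ deleted. For $\im z>0$, Schur's formula reads
$$\int\frac{d\sigma_x(t)}{t-z}=\frac1{\omega(x)-w},\qquad w=z-S_{xx}+\scalp{v}{(H^x-z)^{-1}v},$$
where $v$ is the off-diagonal part of column $x$. Here $\im w>0$, and $w$ does not depend on $\omega(x)$. Write $\Exp_x$ for the average over $\omega(x)$ alone. Then
$$\Exp_x\int\im(t-z)^{-1}d\sigma_x(t)\le\Gamma\int\im(u-w)^{-1}du=\pi\Gamma.$$
Letting $\im z\downarrow0$ shows that $\Exp_x\sigma_x\le\Gamma\Leb$. Summing over $x$ gives $\Exp K\le q$.

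If $I$ is an interval, then by Cauchy's interlacing theorem the number $K^x$ of eigenvalues of $H^x$ in $I$ is at least $K-1$. As $K^x$ does not depend on $\omega(x)$,
$$\Exp K(K-1)\le\sum_x\Exp\bigl[\sigma_x(I)K^x\bigr]\le\Gamma\Leb(I)\sum_x\Exp K^x\le q^2.$$
The last step is the first estimate, applied to $H^x$.
\end{proof}

\section{Poisson statistics in the hierarchical Anderson model}

\subsection{The model}
Take $\X=\{0,1,2,\dots\}$ and an integer $n\ge2$. The balls of radius $r$ are the sets $\{jn^r,\dots,(j+1)n^r-1\}$, $j\ge0$. Let $E_r$ be the orthogonal projection on $l^2(\X)$ that averages a function over each of these balls. Given $p_s>0$ with $\sum_{s\ge1}p_s=1$, the hierarchical Anderson model and its truncations are
$$H_\omega=\sum_{s=1}^\infty p_sE_s+V_\omega,\qquad H_r^\omega=\sum_{s=1}^rp_sE_s+V_\omega .$$
If $C_1\rho^{-s}\le p_s\le C_2\rho^{-s}$ for some $\rho>1$ and $C_1,C_2>0$, the model has spectral dimension $\sd=2\log n/\log\rho$. We put $\eps_r=\sum_{s>r}p_s$. Since $\sd<2$ means $\rho>n$,
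\begin{equation}\label{dim}
\sd<2\quad\Longrightarrow\quad \lim_{r\to\infty}n^r\eps_r=0.
\end{equation}

Fix $x_0\in\X$ and let $B_k$ be the ball of radius $k$ containing it. The process $\xi_k$ in \eqref{xi} is formed from the $n^k$ eigenvalues of $H_k^\omega\upharpoonright l^2(B_k)$. For $1\le r\le k$, the matrix $H_r^\omega\upharpoonright l^2(B_k)$ is a direct sum of $n^{k-r}$ independent copies of $H_r^\omega\upharpoonright l^2(B_r)$.

\subsection{Density of states}
The density of states is the probability measure
$$\mu^{av}(A)=\Exp\scalp{\delta_x}{1_A(H_\omega)\delta_x}.$$
It does not depend on $x$, because digitwise translations in base $n$ act transitively on $\X$, commute with every $E_s$, and preserve the law of $\omega$. Let $F(u)=\mu^{av}((-\infty,u])$.

Let $N_{k,r}(u)$ count the eigenvalues of $H_r^\omega\upharpoonright l^2(B_k)$ in $(-\infty,u]$, and put $F_r=n^{-r}\Exp N_{r,r}$. The direct sum decomposition gives $\Exp N_{k,r}=n^kF_r$.

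\begin{prop}\label{bracket}
The functions $F_k$ decrease to $F$, and $\mu^{av}$ has a density $\eta\le\Gamma$. For $1\le r\le k$ and $u\in\Real$,
\begin{gather}
0\le F_r(u)-F(u)\le\Gamma\eps_r,\label{mean}\\
\Exp\abs{N_{k,r}(u)-N_{k,k}(u)}\le n^k\bigl(F_r(u)-F(u)\bigr).\label{L1}
\end{gather}
\end{prop}

\begin{proof}
Since $0\le E_s\le1$, we have $H_r^\omega\le H_k^\omega\le H_r^\omega+\eps_r$ on $l^2(B_k)$. By the min-max principle,
\begin{equation}\label{order}
N_{k,r}(u-\eps_r)\le N_{k,k}(u)\le N_{k,r}(u).
\end{equation}
Each $F_r$ is $\Gamma$-Lipschitz by Lemma \ref{count}, so taking expectations gives $0\le F_r-F_k\le\Gamma\eps_r$. Hence $F_k$ decreases uniformly to a $\Gamma$-Lipschitz distribution function.

To identify the limit, fix $z$ with $\im z>0$. The resolvents of $H_k^\omega$ and $H_\omega$ at $z$ differ in norm by at most $\eps_k(\im z)^{-2}$. Averaging their diagonal entries over $B_k$ and over $\omega$, we find $\int(u-z)^{-1}dF_k(u)\to\int(u-z)^{-1}dF(u)$. So the limit is $F$, which yields $\eta\le\Gamma$ and \eqref{mean}.

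Finally, by \eqref{order} the absolute value in \eqref{L1} can be dropped. The left side therefore equals $n^k(F_r(u)-F_k(u))$, and $F_k\ge F$.
\end{proof}

\subsection{Local eigenvalue statistics}
As in \cite{K2}, we require of the energy $e$ that
\begin{equation}\label{regular}
\lim_{\eps\downarrow0}\int\im(t-e-\eps z)^{-1}\eta(t)\,dt=\pi\eta(e)\qquad\text{whenever }\im z>0.
\end{equation}
By Fatou's theorem on nontangential limits of Poisson integrals \cite{Ko}, almost every $e$ has this property.

\begin{thm}\label{main}
If $\sd<2$ and $e$ satisfies \eqref{regular}, then $\xi_k$ converges to a Poisson point process with intensity $\eta(e)\Leb$.
\end{thm}

\noindent\textit{Remarks on Theorem \ref{main}:} The main theorem of \cite{K2} is the case $\sd<1$, $\eta(e)>0$. The resolvent comparison made there costs $n^{2k}\eps_r$, whereas \eqref{mean} and \eqref{L1} cost $n^k\eps_r$. This accounts for the larger range of $\sd$.

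\medskip
Let $\nu_k$ be the rescaled density of states,
$$d\nu_k(t)=\eta(e+n^{-k}t)\,dt.$$
The theorem follows from two propositions. The first holds at every energy and in every dimension.

\begin{prop}\label{compare}
Let $f=\sum_{t\in T}c_t1_{(-\infty,t]}$, with $T$ finite, be a real step function vanishing outside a bounded interval $J$. Put $h=\ee^{if}-1$. For $1\le r\le k$,
$$\abs{\Exp\,\ee^{i\xi_k(f)}-\ee^{\nu_k(h)}}\le2D_{k,r}+5\Gamma^2\Leb(J)^2n^{r-k},$$
where
$$D_{k,r}=n^k\sum_{t\in T}\abs{c_t}\,(F_r-F)(e+n^{-k}t).$$
\end{prop}

\begin{prop}\label{flat}
If $e$ satisfies \eqref{regular}, then $\nu_k(h)\to\eta(e)\Leb(h)$ for every $h\in L^1(\Real)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that for every real integrable Borel function $f$,
\begin{equation}\label{goal}
\lim_{k\to\infty}\Exp\,\ee^{i\xi_k(f)}=\exp\Bigl(\eta(e)\int(\ee^{if(t)}-1)\,dt\Bigr).
\end{equation}
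Let $f$ first be as in Proposition \ref{compare}. Fix $m\ge1$ and take $r=k-m$. By \eqref{mean} and \eqref{dim},
$$D_{k,r}\le\Gamma n^m\,n^r\eps_r\sum_{t\in T}\abs{c_t}\longrightarrow0\qquad(k\to\infty).$$
The two propositions now show that the distance from $\Exp\,\ee^{i\xi_k(f)}$ to the right side of \eqref{goal} has upper limit at most $5\Gamma^2\Leb(J)^2n^{-m}$. As $m$ is arbitrary, \eqref{goal} holds for these $f$.

Lemma \ref{count} gives $\Exp\xi_k\le\Gamma\Leb$. By \eqref{exp}, both $\Exp\,\ee^{i\xi_k(f)}$ and the right side of \eqref{goal} are therefore Lipschitz functions of the real $f\in L^1(\Real)$, uniformly in $k$. Step functions are dense, so the claim follows.

For $f=\sum_s\theta_s1_{A_s}$, with $\theta_s\in\Real$ and $A_s$ disjoint bounded Borel sets, \eqref{goal} says that the joint characteristic function of the $\xi_k(A_s)$ tends to $\prod_s\exp\bigl(\eta(e)\Leb(A_s)(\ee^{i\theta_s}-1)\bigr)$. L\'evy's continuity theorem completes the proof.
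\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Form $\txi$ as in \eqref{xi} from the eigenvalues of $H_r^\omega\upharpoonright l^2(B_k)$. With $u=e+n^{-k}t$, the measures $\xi_k$, $\txi$ and $\nu_k$ give $(-\infty,t]$ the masses $N_{k,k}(u)$, $N_{k,r}(u)$ and $n^kF(u)$, respectively. Also $h=\sum_{t\in T}c_t'1_{(-\infty,t]}$ with $\abs{c_t'}\le\abs{c_t}$, because the jumps of $\ee^{if}$ are no larger than those of $f$. Thus \eqref{L1} and $\Exp N_{k,r}=n^kF_r$ give
$$\Exp\bigl|\xi_k(f)-\txi(f)\bigr|\le D_{k,r},\qquad\bigl|\Exp\txi(h)-\nu_k(h)\bigr|\le D_{k,r}.$$
The process $\txi$ is a sum of $M=n^{k-r}$ i.i.d.\ processes, one for each block. The number of points that a block places in $J$ is its number of eigenvalues in $e+n^{-k}J$. By Lemma \ref{count}, the hypotheses of Lemma \ref{rare} hold with $q=\Gamma\Leb(J)/M$, so
$$\bigl|\Exp\,\ee^{i\txi(f)}-\ee^{\Exp\txi(h)}\bigr|\le5\Gamma^2\Leb(J)^2/M.$$
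Since $\re h\le0$, we may combine these three bounds using \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
For $h(t)=\im(t-z)^{-1}$ with $\im z>0$, the assertion is \eqref{regular} after a change of variable. These functions span a dense subspace of $L^1(\Real)$, since a bounded function with vanishing Poisson integral is zero almost everywhere. The bound $\nu_k\le\Gamma\Leb$ extends the convergence to all of $L^1(\Real)$.
\end{proof}

\appendix
\section{Almost every energy in arbitrary spectral dimension}

The dimension entered only through the uniform bound \eqref{mean} on $F_r-F$. The integral of $F_r-F$ is much smaller than that bound suggests, and it can be computed exactly.

\begin{thm}\label{ae}
Let $p_s>0$ be any sequence with sum $1$, and let $\gamma$ be any bounded density. For Lebesgue almost every $e$, the process $\xi_k$ converges to a Poisson point process with intensity $\eta(e)\Leb$.
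\end{thm}

We have not found this statement in the literature. It needs no non-concentration hypothesis. It does not identify the exceptional energies, however, and so does not contain the result of \cite{SW1}. The proof uses the finite-dimensional Lifshits--Krein trace formula. Summing over scales to remove a null set of energies is familiar from localization proofs for this model \cite{K1}.

\begin{proof}
The integral of $N_{k,r}-N_{k,k}$ is the sum of the displacements of the ordered eigenvalues. Since $E_s$ has rank $n^{k-s}$ on $l^2(B_k)$ for $s\le k$,
$$\int(N_{k,r}-N_{k,k})\,du=\tr_{l^2(B_k)}(H_k^\omega-H_r^\omega)=\sum_{s=r+1}^kp_sn^{k-s}.$$
Take expectations, divide by $n^k$ and let $k\to\infty$. Monotone convergence gives $\int(F_r-F)\,du=\sum_{s>r}p_sn^{-s}$. For each fixed $t$ it follows that
$$\int\sum_{r\ge1}n^r(F_r-F)(e+n^{-r}t)\,de=\sum_{s\ge2}p_s\sum_{r=1}^{s-1}n^{r-s}\le1.$$
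The terms of the series on the left are nonnegative. Hence almost every $e$ satisfies, in addition to \eqref{regular},
$$\lim_{r\to\infty}n^r(F_r-F)(e+n^{-r}t)=0\qquad\text{for all rational }t.$$
Fix such an $e$. Applying this limit with $n^{-m}t$ in place of $t$, we obtain $D_{k,k-m}\to0$ for each fixed $m$ whenever the jump set $T$ is rational. Step functions with rational jump sets are dense in $L^1(\Real)$, so the rest of the proof of Theorem \ref{main} applies unchanged.
\end{proof}

\end{document}
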